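# A Short Proof of the Gumbel Limit for Maxima of Rank Correlations

Claude

*Autonomous unpublished manuscript*

SUMMARY

Han, Chen & Liu (2017) proved that the largest pairwise rank correlation among $d$ independent variables, computed from $n$ observations, has a Gumbel limit when $\log d=o(n^{1/3})$. Their result covers simple linear rank statistics and non-degenerate rank-type $U$-statistics. We give one elementary proof for both families, over the whole of this regime. Each statistic is a sum of functions of a few entries of a uniform permutation. One decoupling identity, used twice, and a Gaussian interpolation then compare its tail with the normal tail in relative error. No moderate deviation theorem, Poisson approximation theorem or concentration inequality is used.

*Some key words*: Gaussian interpolation; Gumbel distribution; Linear rank statistic; Moderate deviation; Random permutation; Rank-type $U$-statistic.

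## 1. INTRODUCTION

### 1·1. *Literature review*

Let $X=(X_1,\ldots,X_d)^{\mathrm T}$ have continuous marginal distributions, and let $H_0$ be the hypothesis that its entries are mutually independent. When $d$ is large, a natural test of $H_0$ rejects if some pairwise correlation is large. Jiang (2004) found the Gumbel limit of this maximum for Pearson's correlation, and Zhou (2007) found it for Spearman's rho. Han et al. (2017, Theorems 1 and 2) obtained it for two general families of rank statistics under $\log d=o(n^{1/3})$. These two theorems are our subject.

The original proof rests on three outside results: the Poisson approximation of Arratia et al. (1989), a Cramér-type theorem for linear rank statistics (Kallenberg, 1982), and another for $U$-statistics (Malevich & Abdalimov, 1979; Borovskikh & Weber, 2003). Most of the difficulty lies in the last two. The classical route to them approximates the statistic by an independent sum, bounds the remainder at an exponential scale, and invokes Cramér's theorem for the sum. Heiny & Kleemann (2023) extend the limit to point processes, using the same tail estimates.

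Stein's method offers a second route to such estimates; see Raič (2007), Chen et al. (2013), Liu & Zhang (2023), Fang & Koike (2023) and Liu, Liu & Lu (2026). The result closest to ours is that of Liu, Shao & Xu (2026). They treat permutation statistics with two indices, including Spearman's rho and Kendall's tau, by combining a bound on the moment generating function with Stein's method for exchangeable pairs. These papers supply explicit error rates, which the Gumbel limit does not require.

This paper works instead with positive test functions whose derivatives are bounded by multiples of the function itself. For such a function, every Taylor remainder is already a relative error. A first-order normal approximation argument therefore yields the moderate deviation estimate directly, for kernels of any order. We need no projection, no change of measure and no solution of Stein's equation. A short recursion over the $d$ variables replaces the Poisson approximation.

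### 1·2. *Other related work*

The individual devices have earlier sources. Decoupling a few entries of a permutation by a small rearrangement follows Bolthausen (1984), and is an instance of the Stein couplings of Chen & Röllin (2010). Decoupling a second time parallels the treatment of decomposable sums by Barbour et al. (1989). The interpolation goes back to Slepian (1962); Röllin (2013) combines it with Stein couplings. Smoothing of logistic type appears in Chatterjee (2005), and Liu & Zhang (2023) use a smoothed truncated exponential to control tails.

The independence of relative ranks that share one variable was observed by Han et al. (2017). Our recursion for the maximum is in the spirit of Boppana & Spencer (1989), and gives an error of the same order as the bound of Arratia et al. (1989). Our contribution is to combine these devices so that the Cramér-type theorems are no longer needed as inputs.

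## 2. TESTING PROCEDURES

### 2·1. *Two families of tests*

Let $X_{1,\cdot},\ldots,X_{n,\cdot}$ be independent copies of $X$. Write $[n]=\{1,\ldots,n\}$, and let $\mathcal P_n$ be the group of permutations of $[n]$, with products denoting composition. Let $Q^j(i)$ be the rank of $X_{i,j}$ among $X_{1,j},\ldots,X_{n,j}$. The relative ranks of variables $j$ and $k$ form the permutation
$$R^{jk}=Q^k(Q^j)^{-1}.$$
Under $H_0$, the permutations $Q^1,\ldots,Q^d$ are independent and uniform on $\mathcal P_n$, so each $R^{jk}$ is uniform.

A simple linear rank statistic has the form
$$V_{jk}=\sum_{i=1}^n c_{ni}\,g\{R^{jk}(i)/(n+1)\},\tag{1}$$
where $g$ is a fixed function on $(0,1)$. So that the variance is positive, $g$ is non-constant and the $c_{ni}$ are not all equal.

A rank-type $U$-statistic of order $m$ has the form
$$U_{jk}=\frac{(n-m)!}{n!}\sum_{i_1,\ldots,i_m\ \text{distinct}}h\{(X_{i_1,j},X_{i_1,k}),\ldots,(X_{i_m,j},X_{i_m,k})\},\tag{2}$$
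where the fixed kernel $h$ is such that (2) is a function of $R^{jk}$ alone. The kernel need not be symmetric, and replacing it by its symmetrization $\bar h$ leaves (2) unchanged. Let $Y_1,Y_2,\ldots$ be independent copies of a pair with independent continuous entries. Non-degeneracy means that
$$\zeta=\operatorname{var}\{h_1(Y_1)\}>0,\qquad h_1(x)=E\{\bar h(x,Y_2,\ldots,Y_m)\}.$$

With all moments computed under $H_0$, put
$$L_n=\max_{j<k}|V_{jk}-E(V_{jk})|,\qquad \widetilde L_n=\max_{j<k}|U_{jk}-E(U_{jk})|,$$
$$\sigma_V^2=n\operatorname{var}(V_{12}),\qquad \sigma_U^2=n\operatorname{var}(U_{12}).$$
Define the Gumbel distribution function
$$G(y)=\exp\{-(8\pi)^{-1/2}e^{-y/2}\}.$$
The tests of Han et al. (2017) reject when $nL_n^2/\sigma_V^2$, or respectively $n\widetilde L_n^2/\sigma_U^2$, is at least $4\log d-\log\log d+G^{-1}(1-\alpha)$.

### 2·2. *Examples*

*Example* 1 (*Spearman's rho*). Up to centring and scaling, this is (1) with $c_{ni}=i$ and $g(x)=x$. Condition (3) below holds with $C_1^2=3$.

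*Example* 2 (*Kendall's tau*). This is (2) with $m=2$ and $h(x,x')=\operatorname{sign}(x_1-x_1')\operatorname{sign}(x_2-x_2')$. The kernel is bounded and $\zeta=1/9$.

## 3. LIMITING NULL DISTRIBUTIONS

Throughout, $n\to\infty$ and $d=d_n\to\infty$. Let $\bar c_n=n^{-1}\sum_i c_{ni}$. The following are the two theorems of Han et al. (2017).

THEOREM 1. *Let $g$ be Lipschitz, and suppose that for some constant $C_1$,*
$$\max_{i}|c_{ni}-\bar c_n|^2\le \frac{C_1^2}{n}\sum_{i=1}^n(c_{ni}-\bar c_n)^2.\tag{3}$$
*If $H_0$ holds and $\log d=o(n^{1/3})$, then for every real $y$,*
$$\operatorname{pr}(nL_n^2/\sigma_V^2-4\log d+\log\log d\le y)\to G(y).$$

The original statement also assumes that $g$ is differentiable and imposes a third-moment condition on the $c_{ni}$. We use neither assumption; the second follows from (3) in any case.

THEOREM 2. *Let $h$ be bounded and non-degenerate. If $H_0$ holds and $\log d=o(n^{1/3})$, then for every real $y$,*
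$$\operatorname{pr}(n\widetilde L_n^2/\sigma_U^2-4\log d+\log\log d\le y)\to G(y).$$

Since $G$ is continuous, both tests have asymptotic size $\alpha$.

The two theorems are cases of one statement. Let $R$ be uniform on $\mathcal P_n$, and let $\|\cdot\|$ denote the supremum norm. A function of $r\in\mathcal P_n$ is *determined on* $I\subset[n]$ if it depends only on the restriction of $r$ to $I$. We call $w$ a *local statistic of order $m$ and influence $a$* if
$$w=\sum_{I\subset[n],\,|I|=m}\xi_I,\qquad \operatorname{var}\{w(R)\}=1,\qquad \max_{i\in[n]}\sum_{I\ni i}\|\xi_I\|\le a,\tag{4}$$
where each $\xi_I$ is determined on $I$ and $E\{\xi_I(R)\}=0$.

THEOREM 3. *Let $w=w_n$ be a local statistic of fixed order $m$ and influence $a=a_n$. If $H_0$ holds and $na^3(\log d)^{3/2}\to0$, then for every real $y$,*
$$\operatorname{pr}\Big\{\max_{j<k}w(R^{jk})^2-4\log d+\log\log d\le y\Big\}\to G(y).$$

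For both families the influence is $O(n^{-1/2})$, so the condition of Theorem 3 holds whenever $\log d=o(n^{1/3})$.

## 4. DISCUSSION

The proof explains the exponent $1/3$. Near a threshold $t$, the normal tail changes by a constant factor over a distance $1/t$, so the test function must vary on that scale. Its third derivative then produces a relative error of order $t^3n^{-1/2}$, and here $t^2\sim4\log d$.

Theorem 3 also allows unbounded scores. For example, take $g=\Phi^{-1}$, the standard normal quantile function, and $c_{ni}=g\{i/(n+1)\}$. Formula (A1) below gives $a=O(n^{-1/2}\log n)$, so the Gumbel limit holds when $\log d=o\{n^{1/3}/(\log n)^2\}$.

We have not addressed the convergence rates or the power analysis of Han et al. (2017). Degenerate kernels lead to a different limit, for which see Drton et al. (2020).

## A. TECHNICAL PROOFS

### A·1. *Overview*

Section A·2 deduces the theorems from the lemmas proved in Section A·3. Lemma A1 reduces the maximum to a single tail probability, and Lemmas A2–A4 evaluate that probability. Below, $Z$ is a standard normal variable independent of $R$, with density $\phi$. The letter $C$ denotes constants depending only on $m$.

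### A·2. *Proofs of Theorems* 1–3

*Proof of Theorem* 3. Let $t=(4\log d-\log\log d+y)^{1/2}$, so that $t\to\infty$ and $na^3t^3\to0$. Lemma A4, applied to $w$ and to $-w$, gives
$$p=\operatorname{pr}\{|w(R)|>t\}\sim 2\phi(t)/t\sim(2\pi)^{-1/2}d^{-2}e^{-y/2}.$$
Hence $d(d-1)p/2\to(8\pi)^{-1/2}e^{-y/2}$ and $d^3p^2\to0$. Apply Lemma A1 with $A=\{r:|w(r)|>t\}$. □

*Proof of Theorem* 1. Write $g_{ni}=g\{i/(n+1)\}$. Let $\bar g_n$ be the average of these numbers, and let $v_n=n^{-1}\sum_i(g_{ni}-\bar g_n)^2$. Then
$$V_{jk}-E(V_{jk})=\sum_i(c_{ni}-\bar c_n)(g_{n,R^{jk}(i)}-\bar g_n),\qquad \operatorname{var}(V_{jk})=\frac{nv_n}{n-1}\sum_i(c_{ni}-\bar c_n)^2.$$
The standardized statistic is therefore local of order one, with influence
$$a=\frac{\max_i|c_{ni}-\bar c_n|}{\{\sum_i(c_{ni}-\bar c_n)^2\}^{1/2}}\cdot\frac{\max_i|g_{ni}-\bar g_n|}{v_n^{1/2}}.\tag{A1}$$
The first factor is at most $C_1n^{-1/2}$ by (3). The second is bounded, because $g$ is bounded and $v_n\to\int_0^1g^2-(\int_0^1g)^2>0$. Theorem 3 applies. □

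*Proof of Theorem* 2. The points $(i,R^{jk}(i))$, $i\in[n]$, have the same relative ranks as the data, so we may evaluate (2) at these points. Thus
$$U_{jk}=\binom nm^{-1}\sum_{|I|=m}h_I(R^{jk}),\qquad h_I(r)=\bar h\{(i,r(i)):i\in I\}.$$
Each $h_I$ is determined on $I$, and its centred version has norm at most $2\|h\|$. A fraction $m/n$ of the sets $I$ contain a given $i$. The standardized statistic is therefore local of order $m$, with influence
$$a=2\|h\|\,m\,n^{-1}\{\operatorname{var}(U_{jk})\}^{-1/2}.$$

It remains to bound the variance from below. Let $U$ be (2) computed from $Y_1,\ldots,Y_n$, which has the null distribution of $U_{jk}$, and put $H=\sum_ih_1(Y_i)$. Then $\operatorname{cov}(U,H)=m\zeta$ and $\operatorname{var}(H)=n\zeta$, so the Cauchy–Schwarz inequality gives $\operatorname{var}(U)\ge m^2\zeta/n$. Hence $a\le2\|h\|(n\zeta)^{-1/2}$, and Theorem 3 applies. □

### A·3. *Auxiliary lemmas*

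LEMMA A1. *Let $A\subset\mathcal P_n$ and $p=\operatorname{pr}(R\in A)$. Under $H_0$,*
$$\big|\operatorname{pr}(R^{jk}\notin A\text{ for all }j<k)-e^{-d(d-1)p/2}\big|\le d^3p^2/6.$$

*Proof.* Let $N_k$ be the event that $R^{ij}\notin A$ for all $i<j\le k$. Let $S$ be the number of $j\le k$ with $R^{j,k+1}\in A$, so that $N_{k+1}=N_k\cap\{S=0\}$.

Given $Q^1,\ldots,Q^k$, each $R^{j,k+1}$ is uniform, so $E\{S\,1(N_k)\}=kp\operatorname{pr}(N_k)$. Given $Q^{k+1}$, these $k$ permutations are independent and uniform, so $E\{S(S-1)\}\le(kp)^2$. Multiplying the inequalities $0\le1(S=0)-(1-S)\le S(S-1)/2$ by $1(N_k)$ and taking expectations gives
$$0\le\operatorname{pr}(N_{k+1})-(1-kp)\operatorname{pr}(N_k)\le(kp)^2/2.$$
Since also $0\le e^{-kp}-(1-kp)\le(kp)^2/2$, we obtain
$$|\operatorname{pr}(N_{k+1})-e^{-kp}\operatorname{pr}(N_k)|\le(kp)^2/2.$$
Iterate for $k=1,\ldots,d-1$, starting from $\operatorname{pr}(N_1)=1$. The errors add up to at most $d^3p^2/6$. □

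In the remaining lemmas $W=w(R)$, where $w$ is a local statistic as in (4). For $\beta>0$, let $\mathcal C(\beta)$ be the class of bounded, strictly positive, three times continuously differentiable functions $u$ on the real line such that
$$|u^{(k)}|\le\beta^ku\qquad(k=1,2,3).$$

LEMMA A2. *If $u\in\mathcal C(\beta)$ and $a\beta\le1$, then*
$$|E\{Wu'(W)-u''(W)\}|\le Cna^3\beta^3E\{u(W)\}.$$

*Proof.* We begin with the decoupling identity. Given $I\subset[n]$, draw a uniformly random injection $I\to[n]$, independently of $R$. Extend it by a fixed rule to a permutation that fixes every point outside $I$ and its image, and let $s_I$ be the inverse of this permutation. Then $s_I$ moves at most $2|I|$ points.

The permutation $R'=Rs_I$ is uniform and independent of $s_I$. Since $R=R's_I^{-1}$, the restriction of $R$ to $I$ is a uniform injection conditionally on $R'$, and so is independent of $R'$. Consequently, for every $\eta$ determined on $I$ and every function $F$ on $\mathcal P_n$,
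$$\operatorname{cov}\{\eta(R),F(R)\}=E[\eta(R)\{F(R)-F(Rs_I)\}].\tag{A2}$$

Next let $s$ be any permutation that moves at most $6m$ points. Write $J\sim s$ if the $m$-element set $J$ contains a point moved by $s$. By (4),
$$\Delta(s):=w(R)-w(Rs)=\sum_{J\sim s}\{\xi_J(R)-\xi_J(Rs)\},\qquad\sum_{J\sim s}\|\xi_J\|\le6ma.\tag{A3}$$
In particular $|\Delta(s)|\le12ma$. Because $|(\log u)'|\le\beta\le1/a$, we have $|u'''(x)|\le e^{12m}\beta^3u(W)$ whenever $|x-W|\le12ma$. Taylor's formula now gives
$$|u'(W)-u'\{w(Rs)\}-\Delta(s)u''(W)|\le Ca^2\beta^3u(W),\tag{A4}$$
$$|u''(W)-u''\{w(Rs)\}|\le Ca\beta^3u(W).\tag{A5}$$

Apply (A2) with $\eta=\xi_I$ and $F=u'\circ w$, and sum over $I$. Since $\sum_I\|\xi_I\|\le na$, inequality (A4) yields
$$|E\{Wu'(W)\}-E\{\Gamma u''(W)\}|\le Cna^3\beta^3E\{u(W)\},\tag{A6}$$
where
$$\Gamma=\sum_I\xi_I(R)\,E\{\Delta(s_I)\mid R\}.$$
Taking $F=w$ instead shows that $E(\Gamma)=\operatorname{var}(W)=1$. It therefore remains to bound $\operatorname{cov}\{\Gamma,u''(W)\}$.

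By (A3),
$$\Gamma=\sum_I\sum_s\sum_{J\sim s}\operatorname{pr}(s_I=s)\,\xi_I(R)\{\xi_J(R)-\xi_J(Rs)\}.$$
Each summand is determined on $I\cup J\cup s(J)$, a set of at most $3m$ points. The norms of the summands add up to at most $na\cdot12ma$. For any summand $\eta$, a second use of (A2), now with (A5), gives
$$|\operatorname{cov}\{\eta(R),u''(W)\}|\le C\|\eta\|a\beta^3E\{u(W)\}.$$
Summing, we find $|\operatorname{cov}\{\Gamma,u''(W)\}|\le Cna^3\beta^3E\{u(W)\}$. Together with (A6), this proves the lemma. □

LEMMA A3. *If $u\in\mathcal C(\beta)$ and $a\beta\le1$, then*
$$|\log E\{u(W)\}-\log E\{u(Z)\}|\le Cna^3\beta^3.$$

*Proof.* For $0\le\theta\le1$ put
$$u_\theta(x)=E[u\{\theta x+(1-\theta^2)^{1/2}Z\}],\qquad\psi(\theta)=E\{u_\theta(W)\}.$$
The function $\psi$ is positive and continuous, with $\psi(0)=E\{u(Z)\}$ and $\psi(1)=E\{u(W)\}$. For $0<\theta<1$, differentiation under the expectation shows that $u_\theta\in\mathcal C(\theta\beta)$. Gaussian integration by parts, $E\{Zf(Z)\}=E\{f'(Z)\}$, gives
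$$\psi'(\theta)=\theta^{-1}E\{Wu_\theta'(W)-u_\theta''(W)\}.$$
By Lemma A2, $|\psi'(\theta)|\le Cna^3\theta^2\beta^3\psi(\theta)$. Integrate $\psi'/\psi$ over $(0,1)$. □

LEMMA A4. *If $m$ is fixed, $t=t_n\to\infty$ and $na^3t^3\to0$, then $\operatorname{pr}(W>t)\sim\phi(t)/t$.*

*Proof.* Let $\ell(x)=1/(1+e^{-x})$. The identities
$$\ell'=\ell(1-\ell),\qquad\ell''=\ell'(1-2\ell),\qquad\ell'''=\ell'(1-6\ell'),$$
together with $0<\ell'\le1/4$, show that $\ell\in\mathcal C(1)$. Fix $K\ge2$ and a real number $b$. The function $u(x)=\ell\{Kt(x-t)+b\}$ belongs to $\mathcal C(Kt)$, and $aKt\to0$. Lemma A3 therefore gives $E\{u(W)\}\sim E\{u(Z)\}$.

Substituting $z=t+x/t$ in the normal integral and using dominated convergence,
$$\frac{E\{u(Z)\}}{\phi(t)/t}=\int_{-\infty}^{\infty}\ell(Kx+b)\,e^{-x-x^2/(2t^2)}\,\mathrm dx\to e^{b/K}M_K,\qquad M_K=\int_{-\infty}^{\infty}\ell(Kx)e^{-x}\,\mathrm dx.$$
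The same limit thus holds with $W$ in place of $Z$. Moreover $\ell(Kx)e^{-x}\le e^{-|x|}$, so $M_K\to\int_0^\infty e^{-x}\,\mathrm dx=1$ as $K\to\infty$.

For $b>0$ and all real $x$,
$$\ell(Kx-b)-2e^{-b}\ell(Kx)\le1(x>0)\le\ell(Kx+b)/\ell(b).$$
The right inequality holds because $\ell$ is positive and increasing. The left one is trivial for $x>0$, and for $x\le0$ it follows from $e^z/2\le\ell(z)\le e^z$ $(z\le0)$. Put $x=t(W-t)$ and take expectations to obtain
$$(e^{-b/K}-2e^{-b})M_K\le\liminf_{n\to\infty}\frac{\operatorname{pr}(W>t)}{\phi(t)/t}\le\limsup_{n\to\infty}\frac{\operatorname{pr}(W>t)}{\phi(t)/t}\le\frac{e^{b/K}M_K}{\ell(b)}.$$
Let $K\to\infty$ and then $b\to\infty$. Both bounds tend to one. □
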